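\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\SZ}[1]{\mathscr{S\hspace{-0.8mm}Z}_{\hspace{-0.6mm}#1}}
\newcommand{\nsum}{\mathbin{\#}}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of the quantitative factorization of Asplund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.~Brooker proved that the operators of Szlenk index at most $\omega^\alpha$ form a closed, injective and surjective operator ideal, and that each of them factors through a Banach space of Szlenk index at most $\omega^{\alpha+1}$. We give short, self-contained proofs of both theorems, for all ordinals $\alpha$ and all real or complex Banach spaces. The first is reduced to a single inequality. For the second we define the dual norm of the intermediate space by a series and estimate its tails. The same tools give Brooker's results on when $\omega^{\alpha+1}$ can, and cannot, be replaced by $\omega^\alpha$.
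\end{abstract}

\section*{Introduction}

The Szlenk index, which originates in \cite{Szlenk1968}, counts the steps needed to exhaust a $w^*$-compact set by removing relatively open pieces of small diameter. It attaches an ordinal to each Asplund space and to each Asplund operator; see \cite{Lancien2006} for a survey. O.~Re{\u\i}nov \cite{Reinov1978}, S.~Heinrich \cite{Heinrich1980} and C.~Stegall \cite{Stegall1981} showed that Asplund operators factor through Asplund spaces. In the separable case, B.~Bossard \cite{Bossard1997} bounded the index of the intermediate space by a function of the index of the operator.

The general quantitative theory is due to P.~Brooker \cite{Brooker2012}. He showed that the class $\SZ{\alpha}$ of operators of index at most $\omega^\alpha$ is a closed, injective and surjective operator ideal, and that every member of it factors through a space of index at most $\omega^{\alpha+1}$. His proof of the factorization theorem combines an extension of Heinrich's interpolation theorem to pairs of ideals with an analysis of arbitrary operators between $\ell_p$-direct sums, which in turn draws on \cite{Brooker2011}. R.~Causey later derived the closed ideal property from a description of the index by weakly null trees \cite{CauseyA,CauseyB}. He also refined the factorization theorem, again by way of operators between $\ell_p$-direct sums \cite[Section~6]{CauseyC}. For domains with a shrinking basis, Causey and K.~Navoyan \cite{CauseyNavoyan} determined exactly when the intermediate space can have the same index as the operator.

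Our purpose is to prove Brooker's theorems directly from the definition of the index. The factorization is obtained as follows. Given $T:E\To F$ in $\SZ{\alpha}$, let $\norm{\cdot}_n$ be the gauge of $2^nT^*B_{F^*}+2^{-n}B_{E^*}$, and take
\[
L=\Big\{f\in E^*\;\Big\vert\;\sum_{n=1}^\infty\norm{f}_n\leqslant 1\Big\}
\]
as the dual unit ball of the intermediate space. Since $L$ is almost contained in multiples of $T^*B_{F^*}$, it has index at most $\omega^\alpha$ in the norm of $E^*$. Near a point at which the series is almost $1$, its tail is uniformly small, so the norm of $E^*$ controls the new norm there up to a small error. Hence every $\omega^\alpha$ derivations reduce the radius of the ball by a fixed amount, and finitely many such rounds exhaust it.

The ingredients have a history. The gauges are those of W.~Davis, T.~Figiel, W.~Johnson and A.~Pe{\l}czy{\'n}ski \cite{DFJP}, summed in $\ell_1$ rather than $\ell_2$; for their use in the qualitative theory of Asplund spaces see \cite{Stegall1981,Namioka1987}. Controlling tails near the sphere in order to shrink the ball is an idea that we take from P.~H{\'a}jek and G.~Lancien \cite{HajekLancien}, and Brooker uses it for direct sums. The simplification comes from applying it to the intermediate space itself. This removes the need for Heinrich's theorem and for the theory of operators between direct sums, and no trees are required in their place.

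The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:ideal} we prove the ideal theorem \cite[Theorem~2.2]{Brooker2012}, treating sums, compositions and limits in one lemma. Section~\ref{sec:factor} contains the proof of the factorization theorem \cite[Theorem~4.1]{Brooker2012}. In Section~\ref{sec:sharp} we recover the counterexamples of \cite[Theorem~5.1]{Brooker2012}, and Section~\ref{sec:remarks} consists of a few comments on the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Banach spaces are real or complex, operators are bounded and linear, $B_E$ is the closed unit ball of $E$, and $\nat=\{1,2,\ldots\}$. An \emph{operator ideal} is a class of operators that contains the identity of the scalar field and is stable under addition and under composition with arbitrary operators on either side. It is \emph{closed} if it is stable under norm limits. It is \emph{injective} if it contains $T$ whenever it contains $JT$ for an isometric embedding $J$, and \emph{surjective} if it contains $T$ whenever it contains $TQ$ for a quotient map $Q$.

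We use the bipolar theorem in the following form. If $L\subseteq E^*$ is nonempty, absolutely convex and $w^*$-compact, then $L$ is the set of all linear functionals dominated by the seminorm $x\mapsto\sup_{f\in L}\abs{f(x)}$.

The \emph{natural sum} $\beta\nsum\gamma$ of two ordinals is obtained by adding the corresponding coefficients in their Cantor normal forms. It is strictly increasing in each variable, $\beta\nsum0=\beta$, and $\beta\nsum\gamma<\omega^\alpha$ whenever $\beta,\gamma<\omega^\alpha$.

\subsection{The Szlenk index}

For a $w^*$-compact set $K\subseteq E^*$ and $\eps>0$, let $s_\eps(K)$ be what remains of $K$ after deleting every $w^*$-open set $V$ with $\diam(K\cap V)\leqslant\eps$. Put $s_\eps^0(K)=K$ and $s_\eps^{\gamma+1}(K)=s_\eps(s_\eps^\gamma(K))$, and take intersections at limit ordinals. Let $\Sz_\eps(K)$ be the least $\gamma$ with $s_\eps^\gamma(K)=\emptyset$, or $\infty$ if there is none, and let $\Sz(K)=\sup_{\eps>0}\Sz_\eps(K)$. The indices of an operator $T:E\To F$ are those of $T^*B_{F^*}$, and the indices of a space $E$ are those of $B_{E^*}$.

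The following facts are immediate from the definition. The sets $s_\eps^\gamma(K)$ are $w^*$-compact, increase with $K$, decrease as $\eps$ increases, and are preserved by $w^*$-continuous isometries of one $w^*$-compact set onto another. Moreover, for $f\in E^*$ and $t>0$,
\begin{equation}\label{eq:basic}
s_\eps^{\beta+\gamma}(K)=s_\eps^\gamma\big(s_\eps^\beta(K)\big),\qquad
s_\eps^\gamma(f+tK)=f+t\,s_{\eps/t}^\gamma(K).
\end{equation}

If $K\neq\emptyset$ and $\Sz_\eps(K)<\infty$, then by compactness there is a largest $\gamma$ with $s_\eps^\gamma(K)\neq\emptyset$. We denote it by $h_\eps(K)$, so that $\Sz_\eps(K)=h_\eps(K)+1$. We put $h_\eps(K)=\infty$ if $\Sz_\eps(K)=\infty$. Thus
\begin{equation}\label{eq:height}
\Sz(K)\leqslant\omega^\alpha\quad\Longleftrightarrow\quad h_\eps(K)<\omega^\alpha\ \text{ for all }\eps>0.
\end{equation}

\section{The ideal of $\alpha$-Szlenk operators}\label{sec:ideal}

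\begin{definition}[\cite{Brooker2012}]
Let $\alpha$ be an ordinal. An operator $T$ is \emph{$\alpha$-Szlenk} if $\Sz(T)\leqslant\omega^\alpha$. We write $\SZ{\alpha}$ for the class of such operators.
\end{definition}

\begin{theorem}[Brooker]\label{thm:ideal}
Each class $\SZ{\alpha}$ is an operator ideal, and this ideal is closed, injective and surjective.
\end{theorem}

The theorem follows from one inequality, which takes the place of Lemmas~2.5--2.7 of \cite{Brooker2012}. The lifting of nets in its proof is as in that paper. Natural sums were used to estimate a tree index of Minkowski sums in \cite[Theorem~5.11]{CauseyA}.

\begin{lemma}\label{lem:main}
Let $U:E\To D$ be an operator with $\norm{U}\leqslant1$ and let $\delta>0$. Let $K_1,K_2\subseteq D^*$ and $L\subseteq E^*$ be nonempty $w^*$-compact sets such that $h_\delta(K_1),h_\delta(K_2)<\infty$ and
\[
L\subseteq U^*(K_1+K_2)+\delta B_{E^*}.
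\]
Then $h_{8\delta}(L)\leqslant h_\delta(K_1)\nsum h_\delta(K_2)$.
\end{lemma}

\begin{proof}
For $g\in K_j$, let $\rho_j(g)$ be the largest $\gamma$ with $g\in s_\delta^\gamma(K_j)$. Some $w^*$-open neighbourhood of $g$ meets this derived set in a set of diameter at most $\delta$, and therefore misses the next one. Every $g'\in K_j$ in that neighbourhood satisfies $\rho_j(g')\leqslant\rho_j(g)$, with equality only if $\norm{g'-g}\leqslant\delta$.

Give $P=K_1\times K_2\times\delta B_{E^*}$ the product of the $w^*$ topologies, and define
\[
\pi(g_1,g_2,u)=U^*(g_1+g_2)+u,\qquad \rho(g_1,g_2,u)=\rho_1(g_1)\nsum\rho_2(g_2).
\]
Then $P$ is compact and $\pi$ is $w^*$-continuous. As the natural sum is strictly increasing in each variable, every $p\in P$ has a neighbourhood whose points $q$ satisfy
\begin{equation}\label{eq:rank}
\rho(q)\leqslant\rho(p),\quad\text{with equality only if }\norm{\pi(q)-\pi(p)}\leqslant4\delta.
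\end{equation}
In particular, the sets $P_\gamma=\{p\in P\mid\rho(p)\geqslant\gamma\}$ are compact. They are empty for $\gamma>h_\delta(K_1)\nsum h_\delta(K_2)$, so it suffices to prove by induction that
\[
s_{8\delta}^\gamma(L)\subseteq\pi(P_\gamma).
\]

For $\gamma=0$ this is the hypothesis. If $\gamma$ is a limit ordinal and $f\in s_{8\delta}^\gamma(L)$, then the sets $\pi^{-1}(f)\cap P_\beta$, $\beta<\gamma$, are nonempty, compact and nested. A point common to all of them lies in $\pi^{-1}(f)\cap P_\gamma$.

For the successor step, let $f\in s_{8\delta}^{\gamma+1}(L)$. There is a net $(f_i)$ in $s_{8\delta}^\gamma(L)$ that is $w^*$-convergent to $f$ and satisfies $\norm{f_i-f}>4\delta$ for all $i$. Write $f_i=\pi(p_i)$ with $p_i\in P_\gamma$, and pass to a subnet so that $p_i\to p\in P$. Then $\pi(p)=f$, and \eqref{eq:rank} gives $\rho(p)>\rho(p_i)\geqslant\gamma$ eventually. Hence $p\in P_{\gamma+1}$.
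\end{proof}

Taking $U$ to be the identity and $K_2=\{0\}$, and using \eqref{eq:height}, we obtain:

\begin{corollary}\label{cor:approx}
Let $L\subseteq E^*$ be nonempty and $w^*$-compact. Suppose that for every $\delta>0$ there is a $w^*$-compact set $K$ with $\Sz(K)\leqslant\omega^\alpha$ and $L\subseteq K+\delta B_{E^*}$. Then $\Sz(L)\leqslant\omega^\alpha$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The scalar field has index $1$, and $\SZ{\alpha}$ is stable under positive multiples by \eqref{eq:basic}. Let $S,T:E\To F$ be operators, and let $U:D\To E$ and $V:F\To G$ have norm at most $1$. Then
\begin{align*}
(S+T)^*B_{F^*}&\subseteq S^*B_{F^*}+T^*B_{F^*},\\
(VTU)^*B_{G^*}&\subseteq U^*(T^*B_{F^*}),\\
T^*B_{F^*}&\subseteq S^*B_{F^*}+\norm{T-S}B_{E^*}.
\end{align*}
By Lemma~\ref{lem:main} and \eqref{eq:height}, the first two inclusions show that $\SZ{\alpha}$ is an operator ideal. By Corollary~\ref{cor:approx}, the third shows that it is closed.

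If $J:F\To G$ is an isometric embedding, then $J^*B_{G^*}=B_{F^*}$, so $\Sz(JT)=\Sz(T)$. If $Q:D\To E$ is a quotient map, then $Q^*$ is a $w^*$-continuous isometry of $T^*B_{F^*}$ onto $(TQ)^*B_{F^*}$, so $\Sz(TQ)=\Sz(T)$.
\end{proof}

\section{Factorization of $\alpha$-Szlenk operators}\label{sec:factor}

We come now to the factorization theorem, which we prove with an explicit bound on the $\eps$-Szlenk indices.

\begin{theorem}\label{thm:factor}
Let $\alpha$ be an ordinal. Every $T\in\SZ{\alpha}$ factors through a Banach space $Z$ with $\Sz(Z)\leqslant\omega^{\alpha+1}$. In fact, $Z$ can be chosen so that
\begin{equation}\label{eq:bound}
\Sz_{3/n}(Z)\leqslant\omega^\alpha\cdot n+1\qquad(n\in\nat).
\end{equation}
\end{theorem}

The estimate for $Z$ comes from the next proposition. Its proof uses the tail argument of \cite[Lemma~3.3]{HajekLancien}; the case of the coordinate injections into a $c_0$-direct sum is essentially \cite[Proposition~6.7]{Brooker2012}.

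\begin{proposition}\label{prop:series}
Let $Z$ be a Banach space and let $R_\lambda:E_\lambda\To Z$, $\lambda\in\Lambda$, be $\alpha$-Szlenk operators such that
\[
\norm{f}=\sum_{\lambda\in\Lambda}\norm{R_\lambda^*f}\qquad(f\in Z^*).
\]
Then $Z$ satisfies \eqref{eq:bound}, and so $\Sz(Z)\leqslant\omega^{\alpha+1}$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $T:E\To F$ be $\alpha$-Szlenk and put $K=T^*B_{F^*}$. For $n\in\nat$, let $E_n$ be the space $E$ with the equivalent norm $2^n\norm{Tx}+2^{-n}\norm{x}$. By the bipolar theorem, the dual norm $\norm{\cdot}_n$ has unit ball $2^nK+2^{-n}B_{E^*}$. Define
\[
L=\Big\{f\in E^*\;\Big\vert\;\sum_{n=1}^\infty\norm{f}_n\leqslant1\Big\}.
\]
Since $\norm{f}_n\leqslant2^{-n}$ for $f\in K$, we have
\begin{equation}\label{eq:sandwich}
K\subseteq L\subseteq2^nK+2^{-n}B_{E^*}\qquad(n\in\nat).
\end{equation}
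The set $L$ is absolutely convex and bounded, and it is $w^*$-closed because dual norms are $w^*$-lower semicontinuous. As $\Sz(2^nK)=\Sz(K)$, Corollary~\ref{cor:approx} gives $\Sz(L)\leqslant\omega^\alpha$.

Consider the seminorm $\abs{x}_L=\sup_{f\in L}\abs{f(x)}$ on $E$. Let $Z$ be the Banach space obtained by factoring out its kernel and completing, and let $A:E\To Z$ be the canonical operator. By \eqref{eq:sandwich}, $\norm{Tx}\leqslant\abs{x}_L=\norm{Ax}$, so $T=SA$ for an operator $S:Z\To F$.

The bipolar theorem gives $A^*B_{Z^*}=L$, so $A$ is $\alpha$-Szlenk. Also, $A^*$ is injective because $A$ has dense range. Thus $f\in B_{Z^*}$ if and only if $A^*f\in L$, which by homogeneity means that
\[
\norm{f}=\sum_{n=1}^\infty\norm{A^*f}_n\qquad(f\in Z^*).
\]
Let $R_n$ be $A$ regarded as an operator $E_n\To Z$. Each $R_n$ is $\alpha$-Szlenk by Theorem~\ref{thm:ideal}, and Proposition~\ref{prop:series} applies.
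\end{proof}

For the proposition we need only the observation that the Szlenk derivation is local.

\begin{lemma}\label{lem:local}
Let $R:D\To Z$ be an operator, let $M\subseteq Z^*$ and $N\subseteq D^*$ be $w^*$-compact, let $W\subseteq Z^*$ be $w^*$-open and let $c\geqslant0$. Suppose that $R^*(W\cap M)\subseteq N$ and
\[
\norm{f-g}\leqslant\norm{R^*f-R^*g}+c\qquad(f,g\in W\cap M).
\]
Then $R^*\big(W\cap s_{\eps+c}^\gamma(M)\big)\subseteq s_\eps^\gamma(N)$ for all $\eps>0$ and all ordinals $\gamma$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$; the initial and limit steps are immediate. Let $f\in W\cap s_{\eps+c}^{\gamma+1}(M)$ and let $V$ be a $w^*$-open neighbourhood of $R^*f$. The set $(R^*)^{-1}(V)\cap W\cap s_{\eps+c}^\gamma(M)$ contains $f$ and has diameter greater than $\eps+c$. Its image under $R^*$ therefore has diameter greater than $\eps$, and by the induction hypothesis this image lies in $V\cap s_\eps^\gamma(N)$. Hence $R^*f\in s_\eps^{\gamma+1}(N)$.
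\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
We claim that
\begin{equation}\label{eq:shrink}
s_{3\eps}^{\omega^\alpha}(tB_{Z^*})\subseteq(t-\eps)B_{Z^*}\qquad(0<\eps\leqslant t\leqslant1).
\end{equation}
Put $M=tB_{Z^*}$ and let $f_0\in M$ have norm greater than $t-\eps$. Choose a finite set $\mathcal F\subseteq\Lambda$ with $\sum_{\lambda\in\mathcal F}\norm{R_\lambda^*f_0}>t-\eps$. The operator
\[
R:\Big(\bigoplus_{\lambda\in\mathcal F}E_\lambda\Big)_\infty\To Z,\qquad(x_\lambda)\longmapsto\sum_{\lambda\in\mathcal F}R_\lambda x_\lambda,
\]
is $\alpha$-Szlenk by Theorem~\ref{thm:ideal}, and $\norm{R^*f}=\sum_{\lambda\in\mathcal F}\norm{R_\lambda^*f}$. So
\[
W=\{f\in Z^*\mid\norm{R^*f}>t-\eps\}
\]
is a $w^*$-open neighbourhood of $f_0$. Every $f\in W\cap M$ satisfies $\sum_{\lambda\notin\mathcal F}\norm{R_\lambda^*f}<\eps$, and therefore
\[
\norm{f-g}\leqslant\norm{R^*f-R^*g}+2\eps\qquad(f,g\in W\cap M).
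\]
Lemma~\ref{lem:local} now gives
\[
R^*\big(W\cap s_{3\eps}^{\omega^\alpha}(M)\big)\subseteq s_\eps^{\omega^\alpha}(R^*B_{Z^*})=\emptyset.
\]
Thus $f_0\notin s_{3\eps}^{\omega^\alpha}(M)$, which proves \eqref{eq:shrink}.

Applying \eqref{eq:shrink} $n$ times with $\eps=1/n$, we get $s_{3/n}^{\omega^\alpha\cdot n}(B_{Z^*})\subseteq\{0\}$. One more derivation leaves the empty set.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.8]{Brooker2012}}]
If $\alpha$ has uncountable cofinality, then every $T\in\SZ{\alpha}$ factors through a Banach space of Szlenk index at most $\omega^\alpha$.
\end{corollary}

\begin{proof}
As $\alpha$ is a limit ordinal, \eqref{eq:height} provides $\alpha_n<\alpha$ with $\Sz_{1/n}(T)\leqslant\omega^{\alpha_n}$ for each $n$. Then $\beta=\sup_n\alpha_n<\alpha$ and $T\in\SZ{\beta}$. Apply Theorem~\ref{thm:factor} with $\beta$ in place of $\alpha$.
\end{proof}

\section{Failure of the factorization property}\label{sec:sharp}

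In general the exponent $\alpha+1$ in Theorem~\ref{thm:factor} cannot be lowered. Here zero and the successor ordinals count as having countable cofinality.

\begin{theorem}[Brooker]\label{thm:sharp}
Let $\alpha=\omega^\beta$, where $\beta$ has countable cofinality. Then some $T\in\SZ{\alpha}$ factors through no Banach space of Szlenk index at most $\omega^\alpha$.
\end{theorem}

As in \cite{Brooker2012}, we construct an operator whose $\eps$-Szlenk indices grow faster than those of any such space. The restriction on spaces is a case of Lancien's submultiplicativity inequality \cite[p.~212]{Lancien2006}, whose proof we include.

\begin{lemma}\label{lem:submult}
Let $Z$ be a Banach space with $\eta=\Sz_{1/2}(Z)<\infty$. Then $\Sz_{2^{-n}}(Z)\leqslant\eta^n$ for all $n\in\nat$.
\end{lemma}

\begin{proof}
Let $M\subseteq Z^*$ be $w^*$-compact and $f\in M\setminus s_\eps(M)$. There is a $w^*$-open set $W\ni f$ with $W\cap M\subseteq f+\eps B_{Z^*}$. Lemma~\ref{lem:local}, with $R$ the identity and $c=0$, together with \eqref{eq:basic}, gives
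\[
W\cap s_{\eps/2}^\eta(M)\subseteq f+\eps\,s_{1/2}^\eta(B_{Z^*})=\emptyset.
\]
So $s_{\eps/2}^\eta(M)\subseteq s_\eps(M)$ for every such $M$. By induction, $s_{\eps/2}^{\eta\cdot\gamma}(B_{Z^*})\subseteq s_\eps^\gamma(B_{Z^*})$ for all $\gamma$. Hence $\Sz_{\eps/2}(Z)\leqslant\eta\cdot\Sz_\eps(Z)$, and the lemma follows.
\end{proof}

The building blocks are variants of the spaces of Szlenk \cite{Szlenk1968}, with upper estimates supplied by Proposition~\ref{prop:series}.

\begin{lemma}\label{lem:spaces}
For each ordinal $\gamma$ there is a Banach space $X_\gamma$ such that $0\in s_1^\gamma(B_{X_\gamma^*})$, and $\Sz(X_\gamma)\leqslant\omega^\xi$ for every $\xi$ with $\gamma<\omega^\xi$.
\end{lemma}

\begin{proof}
Let $X_0$ be the scalar field and $X_1=c_0$. The vectors $\pm e_n$ show that $0\in s_1(B_{\ell_1})$, and Proposition~\ref{prop:series}, applied to the coordinate injections, gives $\Sz(c_0)\leqslant\omega$. For $\gamma\geqslant2$ we proceed by induction.

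Suppose that $\gamma=\mu+\nu$ with $\mu,\nu<\gamma$, and let $X_\gamma=X_\mu\oplus_1X_\nu$. The upper estimate follows from Theorem~\ref{thm:ideal}. The dual ball is $B_{X_\mu^*}\times B_{X_\nu^*}$. By considering its subsets $B_{X_\mu^*}\times\{g\}$, we see that $s_1^\mu(B_{X_\gamma^*})$ contains $\{0\}\times B_{X_\nu^*}$. Hence $0\in s_1^{\mu+\nu}(B_{X_\gamma^*})$.

Otherwise $\gamma=\omega^\zeta$ for some $\zeta>0$, and we let $X_\gamma$ be the $c_0$-direct sum of the spaces $X_\mu$, $\mu<\gamma$. The coordinate injections are $\zeta$-Szlenk, so $\Sz(X_\gamma)\leqslant\omega^{\zeta+1}$ by Proposition~\ref{prop:series}. The dual ball contains a canonical copy of each $B_{X_\mu^*}$, so $0\in\bigcap_{\mu<\gamma}s_1^\mu(B_{X_\gamma^*})=s_1^\gamma(B_{X_\gamma^*})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The ordinal $\omega^\alpha=\omega^{\omega^\beta}$ is the supremum of a strictly increasing sequence $(\gamma_n)$, and the ordinals below it are closed under multiplication. Put $Y_n=X_{\gamma_n^{2n}}$, so that $\Sz(Y_n)\leqslant\omega^\alpha$. Let $Y$ be the $c_0$-direct sum of the $Y_n$, with injections $J_n$ and projections $Q_n$. By Theorem~\ref{thm:ideal}, the operator $T=\sum_n2^{-n}J_nQ_n$ is $\alpha$-Szlenk.

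Suppose that $T=SA$, where $A:Y\To Z$, $S:Z\To Y$ and $\Sz(Z)\leqslant\omega^\alpha$. We may assume that $\norm{A}\leqslant1$. The successor ordinal $\eta=\Sz_{1/2}(Z)$ is less than $\omega^\alpha$, so we can choose $n$ with $\gamma_n\geqslant\eta$ and $2^{n-3}\geqslant\norm{S}$. Since $2^nQ_nSAJ_n$ is the identity of $Y_n$,
\[
B_{Y_n^*}\subseteq(AJ_n)^*\big(2^{2n-3}B_{Z^*}\big).
\]
Lemma~\ref{lem:main} with $\delta=1/8$, followed by \eqref{eq:basic} and Lemma~\ref{lem:submult}, yields the contradiction
\[
\gamma_n^{2n}<\Sz_1(Y_n)\leqslant\Sz_{1/8}\big(2^{2n-3}B_{Z^*}\big)=\Sz_{2^{-2n}}(Z)\leqslant\eta^{2n}\leqslant\gamma_n^{2n}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Natural sums are not needed for Theorem~\ref{thm:factor} alone. In that application, the operator $R$ in the proof of Proposition~\ref{prop:series} factors through $A$, so only the case $K_2=\{0\}$ of Lemma~\ref{lem:main} is used.

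By \eqref{eq:shrink}, the intermediate space satisfies $s_\eps^{\omega^\alpha}(B_{Z^*})\subseteq(1-\eps/3)B_{Z^*}$ for $0<\eps<1$. Thus, without any renorming, it belongs to the class $\textsc{Pzl}_\alpha^0$ of \cite[Section~6]{Brooker2012} with exponent $p=1$. On the other hand, our argument does not decide when a given operator factors through a space of the same index, and so it does not replace the finer analysis of \cite{CauseyNavoyan}.

\end{document}
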